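\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\title[Weights for discrete ultraspherical and Jacobi operators]
{Characterization of the weights in discrete harmonic analysis
associated with ultraspherical and Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the weights for which the maximal operators and the
Littlewood--Paley functions of the discrete Jacobi heat and Poisson semigroups
are of strong or of weak type $(p,p)$. The result covers all parameters
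$\alpha,\beta>-1$, all $1\le p<\infty$ and $g$-functions of every order, and it
holds for a wider class of Jacobi matrices. Maximal operators and $g$-functions
have the same strong type weights. They have the same weak type weights when
$p\le2$, but in general not when $p>2$. We also characterize the weights for
the ultraspherical transplantation operators whose parameters do not differ by
an even integer.
\end{abstract}

\maketitle

\section{Introduction}

The weighted theory of discrete singular integrals has as its model the theorem
of Hunt, Muckenhoupt and Wheeden \cite{HMW}: the discrete Hilbert transform is
bounded on $\ell^p(w)$ exactly when $w\in A_p$. Ciaurri et al.\ \cite{CGRTV}
obtained $A_p$ inequalities for the operators built from the heat semigroup on
$\Z$. Betancor, Castro, Fari\~na and Rodr\'iguez-Mesa \cite{BCFR} did the same on
$\N=\{0,1,\dots\}$ for the operator $\Delta_\lambda$, $\lambda>0$, given by the
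recurrence relation of the ultraspherical polynomials. Their main result,
\cite[Theorem 1.1]{BCFR}, says that $w\in A_p(\N)$ is sufficient for the strong
type $(p,p)$, $1<p<\infty$, of the heat and Poisson maximal operators and
$g$-functions. It also gives the weak type $(1,1)$ for $w\in A_1(\N)$, except for
the heat $g$-functions of order $k\ge2$, which are left open in
\cite[Remark 4.1]{BCFR}.

Arenas, Ciaurri and Labarga extended this to Jacobi polynomials with
$\alpha,\beta\ge-1/2$. They treat maximal operators in \cite{ACL1} and
$g$-functions, for $1<p<\infty$, in \cite{ACL3}; see \cite{BD} for variation
operators. As far as we know these are the best available results, and they
give $A_p(\N)$ as a sufficient condition. Our purpose is to find conditions
which are necessary and sufficient, with no restriction on the parameters.

Put $e_\lambda(n):=(n+1)^\lambda$. We call a difference operator with real
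coefficients
$$
\Delta f(n)=a_nf(n+1)+c_nf(n)+a_{n-1}f(n-1),\quad n\in\N,\quad a_{-1}:=0,
$$
\emph{admissible of index $\lambda>-1/2$} if there is a sequence $h$ such that
\begin{equation}\label{adm}
\Delta h=0,\qquad h(n)\approx e_\lambda(n),\qquad a_n\approx1,\qquad n\in\N.
\end{equation}
Then $L:=-\Delta$ is bounded and selfadjoint on $\ell^2(\N)$. It is positive,
because for $u=f/h$ we have
$\langle Lf,f\rangle=\sum_na_nh(n)h(n+1)|u(n+1)-u(n)|^2$.

The main example is the following. For $\alpha,\beta>-1$ the functions
$$
u_n^{\alpha,\beta}(\theta):=\varkappa_n^{\alpha,\beta}
\Big(\sin\frac\theta2\Big)^{\alpha+1/2}\Big(\cos\frac\theta2\Big)^{\beta+1/2}
P_n^{(\alpha,\beta)}(\cos\theta),\quad n\in\N,
$$
form an orthonormal basis of $L^2(0,\pi)$. Here $P_n^{(\alpha,\beta)}$ is the
Jacobi polynomial and $\varkappa_n^{\alpha,\beta}=\sqrt{2n}(1+O(1/n))$ is a positive
constant \cite[(4.3.3)]{Sz}. The matrix $\Delta^{\alpha,\beta}$ of multiplication by
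$2\cos\theta-2$ in this basis is tridiagonal, with $0<a_n\to1$. It is admissible of
index $\lambda=\alpha+1/2$, with
$h(n)=\varkappa_n^{\alpha,\beta}P_n^{(\alpha,\beta)}(1)$. The operator
$\Delta_\lambda$ of \cite{BCFR} is $\Delta^{\lambda-1/2,\lambda-1/2}$.

Let $T_t$ stand for the heat semigroup $W_t=e^{-tL}$ or the Poisson semigroup
$P_t=e^{-t\sqrt L}$. We study
$$
T_*f(n):=\sup_{t>0}|T_tf(n)|,\qquad
g_T^k(f)(n):=\Big(\int_0^\infty|t^k\partial_t^kT_tf(n)|^2\frac{dt}t\Big)^{1/2}.
$$
Any real $k>0$ is allowed, if $\partial_t^kT_t$ is read as $L^kW_t$ or
$L^{k/2}P_t$.

We now define the classes of weights. Let $1\le p<\infty$ and let $w$ be a weight,
that is, a positive sequence. We write $\|\cdot\|_{p,w}$ for the norm of
$\ell^p(\N,w)$ and $\|f\|_{p,\infty,w}:=\sup_{\tau>0}\tau\,w(\{|f|>\tau\})^{1/p}$.
For a finite set $E\subset\N$ let
$$
\sigma_\lambda(E):=\max\Big\{\sum_Ee_\lambda|f|:\|f\|_{p,w}\le1\Big\}.
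$$
This equals $(\sum_Ee_\lambda^{p'}w^{1-p'})^{1/p'}$ if $p>1$, and
$\max_Ee_\lambda/w$ if $p=1$. Finally, let
$$
D_j:=\{n\in\N:2^j\le n+1<2^{j+1}\},\qquad Q_j:=D_0\cup\dots\cup D_j,
$$
both sets being empty for $j<0$.

Let $\lambda,\mu>-1/2$ and $1\le q\le\infty$. The class $\cA_p^{\lambda,\mu}$
consists of the weights such that, for all finite intervals $I\subset\N$,
\begin{equation}\tag{A}\label{A}
\|e_\mu\chi_I\|_{p,w}\,\sigma_\lambda(I)\le C\sum_Ie_{\lambda+\mu}.
\end{equation}
The class $\cB_{p,q}^{\lambda,\mu}$ consists of the weights such that, for all
such $I$,
\begin{equation}\tag{B1}\label{B1}
\|e_\mu\chi_I\|_{p,\infty,w}\,\sigma_\lambda(I)\le C\sum_Ie_{\lambda+\mu},
\end{equation}
and which, \emph{in case $p>q$}, also satisfy
\begin{equation}\tag{B2}\label{B2}
\sup_{i\in\N}\|e_\mu\chi_{Q_i}\|_{p,\infty,w}
\Big(\sum_{j\ge i}\big[2^{-j(\lambda+\mu+1)}\sigma_\lambda(D_j)\big]^s\Big)^{1/s}<\infty,
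\qquad\frac1s=\frac1q-\frac1p.
\end{equation}
When $\mu=\lambda$ we write $\cA_p^\lambda$ and $\cB_{p,q}^\lambda$. Strong and weak
type $(p,p)$ always refer to the measure $w$ and are tested on finitely supported
sequences (see Remark \ref{ext}).

\begin{teo}\label{Th1}
Let $\Delta$ be admissible of index $\lambda>-1/2$; for instance,
$\Delta=\Delta^{\alpha,\beta}$ with $\alpha,\beta>-1$ and $\lambda=\alpha+1/2$. Let
$k>0$, $1\le p<\infty$, and let $w$ be a weight.

(i) Each of $T_*$ and $g_T^k$ is of strong type $(p,p)$ if and only if $p>1$ and
$w\in\cA_p^\lambda$.

(ii) $T_*$ is of weak type $(p,p)$ if and only if $w\in\cB_{p,\infty}^\lambda$.

(iii) $g_T^k$ is of weak type $(p,p)$ if and only if $w\in\cB_{p,2}^\lambda$.
\end{teo}

The next corollary compares these classes with $A_p(\N)$.

\begin{coro}\label{Cor1}
Under the hypotheses of Theorem \ref{Th1}, $T_*$ and $g_T^k$ behave as follows.

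(i) If $\lambda\ge0$ and $w\in A_p(\N)$, they are of strong type $(p,p)$ when $p>1$,
and of weak type $(1,1)$ when $p=1$.

(ii) If $w=e_\delta$, they are of strong type $(p,p)$ if and only if $p>1$ and
\begin{equation}\label{range}
-1-\lambda p<\delta<(\lambda+1)p-1.
\end{equation}

(iii) If $w=e_\delta$, $T_*$ is of weak type $(p,p)$ in exactly three cases:
\eqref{range} holds; $p=1$ and $\delta=\lambda$; $\lambda\ne0$ and
$\delta=-1-\lambda p$. The same is true of $g_T^k$, except that the third case
also requires $p\le2$.
\end{coro}

Part (i) includes the case left open in \cite{BCFR}. Part (ii) shows that
$A_p(\N)$, which corresponds to $-1<\delta<p-1$, is not necessary for $\lambda>0$
and not sufficient for $\lambda<0$. For example, let $-1<\alpha<-1/2$ and $w=1$.
The Jacobi operators are then of strong type exactly for
$2/(2\alpha+3)<p<-2/(2\alpha+1)$. At the upper endpoint the maximal operators are
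of weak type and the $g$-functions are not.

\begin{propo}\label{Prop1}
Let $\Delta$ be admissible of index $\lambda>-1/2$, $k>0$ and $1<p<\infty$. The
equivalence $\|g_T^k(f)\|_{p,w}\approx\|f\|_{p,w}$ holds if and only if
$w\in\cA_p^\lambda$.
\end{propo}

The method also applies to the transplantation operators
$$
\cT_{\alpha,\gamma}^\beta f(n):=\sum_{m}f(m)\int_0^\pi
u_n^{\gamma,\beta}(\theta)u_m^{\alpha,\beta}(\theta)\,d\theta,
$$
which are unitary on $\ell^2(\N)$. Transplantation of coefficients goes back to
Askey and Wainger \cite{AW}. The condition $A_p(\N)$ was shown to be sufficient in
\cite[Theorem 1.2]{BCFR} for ultraspherical parameters greater than $1$, and in
\cite{ACLT} for Jacobi parameters at least $-1/2$, with both of them changing.

\begin{teo}\label{Th2}
Let $\alpha,\beta,\gamma>-1$, $\lambda=\alpha+1/2$ and $\mu=\gamma+1/2$. Then
$\cT_{\alpha,\gamma}^\beta$ is of strong type $(p,p)$, $1<p<\infty$, if
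$w\in\cA_p^{\lambda,\mu}$, and of weak type $(p,p)$, $1\le p<\infty$, if
$w\in\cB_{p,1}^{\lambda,\mu}$. Both conditions are necessary when
$\mu-\lambda\notin2\Z$.
\end{teo}

By the quadratic transformations \cite[(4.1.5)]{Sz}, the ultraspherical
transplantation of \cite{BCFR} acts as $\cT_{\alpha,\gamma}^{-1/2}$ on even indices
and as $\cT_{\alpha,\gamma}^{1/2}$ on odd indices. So Theorem \ref{Th2} holds for
it, with the conditions imposed on $w(2n)$ and $w(2n+1)$ separately. We do not
characterize the weights when $\mu-\lambda\in2\Z$. Some exception is needed, since
$\mu=\lambda$ gives the identity.

Several ideas used below come from earlier work. Condition \eqref{A} with
$\mu=\lambda$ says that $wh^{p-2}$ is a Muckenhoupt weight for the measure $h^2$.
It is thus the condition suggested by Doob's transform and Delmotte's heat kernel
bounds \cite{De}, although we do not use those bounds. Conjugation by $h$ does not
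preserve weak type inequalities. Condition \eqref{B1} resembles the one in the
multiplier weak type problem of Muckenhoupt and Wheeden; see \cite{Sw}. The
splitting into a local part and Hardy operators, and local $A_p$ weights, are taken
from \cite{AM,NS,BCFR}. That splitting gave the sharp power weights for Bessel
operators in \cite{BHNV}, the continuous counterpart of Corollary \ref{Cor1}. Weak
type inequalities for Hardy operators are treated in \cite{AM,MO}, and the use of
finite propagation speed follows \cite{CGT}.

Section \ref{S2} contains a weighted Calder\'on--Zygmund theorem for our classes,
and Section \ref{S3} upper and lower kernel estimates. The results above are proved
in Sections \ref{S4}--\ref{S7}. We write $X\lesssim Y$ if $X\le CY$ with $C$
independent of the sequences, points and scales involved, and $X\approx Y$ if also
$Y\lesssim X$. Throughout,
$$
d:=1+|n-m|,\qquad|\nabla K(n,m)|:=|K(n+1,m)-K(n,m)|+|K(n,m+1)-K(n,m)|.
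$$

\section{Discrete local Calder\'on--Zygmund operators with Hardy type tails}\label{S2}

Fix $\lambda,\mu>-1/2$, $1\le p<\infty$ and $w$. We abbreviate
$\nu:=\lambda+\mu+1>0$ and
$$
\sigma_j:=\sigma_\lambda(D_j),\quad S_j:=\sigma_\lambda(Q_j),\quad
\Lambda_j:=\|e_\mu\chi_{Q_j}\|_{p,w},\quad
\Lambda_j^*:=\|e_\mu\chi_{Q_j}\|_{p,\infty,w}.
$$
The definition of $\sigma_\lambda$ gives
\begin{equation}\label{holder}
|E|\le w(E)^{1/p}\sigma_0(E),\qquad
2^{j\nu}\lesssim\|e_\mu\chi_{D_j}\|_{p,w}\,\sigma_j.
\end{equation}
An interval is \emph{local} if it lies in the union of five consecutive blocks
$D_j$. We write $w\in A_{p,\rm loc}$ if all local intervals satisfy
\begin{equation}\label{loc}
w(I)^{1/p}\sigma_0(I)\lesssim|I|.
\end{equation}
The class $A_p(\N)$ is defined by \eqref{loc} for all intervals. If an interval $I$
satisfies \eqref{loc}, then by \eqref{holder}
\begin{equation}\label{doub}
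w(E)\approx w(I)\quad\text{and}\quad\sigma_0(E)\approx\sigma_0(I)
\qquad\text{whenever }E\subset I,\ |E|\gtrsim|I|.
\end{equation}

\begin{lema}\label{L21}
Condition \eqref{A} holds if and only if $w\in A_{p,\rm loc}$ and
$\Lambda_jS_j\lesssim2^{j\nu}$. Condition \eqref{B1} holds if and only if
$w\in A_{p,\rm loc}$ and $\Lambda_j^*S_j\lesssim2^{j\nu}$.
\end{lema}

\begin{proof}
On a local interval the powers are comparable to constants, so both conditions
reduce to \eqref{loc}. Any other interval satisfies $D_{j-1}\subset I\subset Q_j$
for some $j$. Then
$\sum_Ie_{\lambda+\mu}\approx2^{j\nu}\approx\sum_{Q_j}e_{\lambda+\mu}$, and the
condition for $Q_j$ implies the one for $I$.
\end{proof}

Given $f$, we put $x_j:=\|f\chi_{D_j}\|_{p,w}$ and
$y_j:=\sum_{D_j}e_\lambda|f|\le\sigma_jx_j$, and also
$$
Y_i:=\sum_{j\le i}y_j,\qquad Z_i:=\big\|(2^{-j\nu}y_j)_{j\ge i}\big\|_{\ell^q}.
$$
Our Hardy type operators are
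$$
Hf(n):=2^{-i(\lambda+1)}Y_i,\qquad H_qf(n):=e_\mu(n)Z_i,\qquad n\in D_i.
$$

\begin{teo}\label{Th21}
Let $1\le q\le\infty$ and let $(\B,|\cdot|)$ be a Banach space. Let
$$
Uf(n)=e_\mu(n)\sum_mK(n,m)e_\lambda(m)f(m)
$$
be bounded from $\ell^2(\N)$ into $\ell^2_\B(\N)$, and suppose that

(a) $|K(n,m)|+d\,|\nabla K(n,m)|\lesssim d^{-1}(n+m+1)^{-\lambda-\mu}$ for all
$n,m\in\N$;

(b) $|Uf(n)|\lesssim H_qf(n)$ whenever $n\in D_i$ and $f$ vanishes on $Q_{i+1}$.

\noindent Then $U$ is of strong type $(p,p)$ if $p>1$ and
$w\in\cA_p^{\lambda,\mu}$, and of weak type $(p,p)$ if
$w\in\cB_{p,q}^{\lambda,\mu}$. For $q=1$, (b) follows from (a).
\end{teo}

\begin{proof}
If $n\in D_i$, $m\in D_j$ and $|i-j|\ge2$, then (a) gives
$|K(n,m)|\lesssim2^{-\nu\max\{i,j\}}$. This proves the last assertion. Together with
(b), it also gives
$$
|Uf(n)|\lesssim|U(f\chi_{D_i^*})(n)|+Hf(n)+H_qf(n),\qquad n\in D_i,
$$
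where $D_i^*:=D_{i-1}\cup D_i\cup D_{i+1}$.

\emph{The local part.} We use the weighted Calder\'on--Zygmund theorem in the
following form (\cite[Theorem 2.1]{BCFR}; see also \cite{RRT} and
\cite[Chapter 7]{Duo}). Suppose that an operator is bounded from $\ell^2$ into
$\ell^2_\B$ and that its matrix $M$ satisfies $|M|+d|\nabla M|\le C/d$. Then, for
weights in $A_p(\N)$, it is of strong type $(p,p)$ if $p>1$ and of weak type
$(1,1)$ if $p=1$. The bound depends only on $p$, $C$, the $\ell^2$ norm and the
$A_p$ constant.

Let $I_i:=D_{i-2}\cup\dots\cup D_{i+2}$. Choose
$\chi_{D_i^*}\le\eta_i\le\chi_{I_i}$ with $|\eta_i(n+1)-\eta_i(n)|\lesssim2^{-i}$.
By (a), and since $|I_i|\approx2^i$, the operators $\eta_iU\eta_i$ satisfy the
above hypotheses uniformly in $i$.

Extend $w|_{I_i}$ by repeated reflection to a weight $w_i$ of period $2|I_i|$. An
interval $I$ with $|I|\le|I_i|$ folds, at most two to one, onto a subinterval of
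$I_i$. A longer one covers each point of $I_i$ at most $C|I|/|I_i|$ times. As
$w\in A_{p,\rm loc}$, the $A_p(\N)$ constants of the $w_i$ are bounded. Hence
$$
\|\chi_{D_i}U(f\chi_{D_i^*})\|_{p,w}\lesssim\|f\chi_{D_i^*}\|_{p,w},
$$
with the weak norm on the left if $p=1$. Summing the $p$-th powers over $i$ settles
the local part.

\emph{The tails, strong type.} By Lemma \ref{L21} and \eqref{holder},
$\Lambda_jS_j\lesssim\|e_\mu\chi_{D_j}\|_{p,w}\sigma_j$. Therefore
$\Lambda_j\lesssim\|e_\mu\chi_{D_j}\|_{p,w}$ and $S_j\lesssim\sigma_j$. Since
$\Lambda_{j-1}^p=\Lambda_j^p-\|e_\mu\chi_{D_j}\|_{p,w}^p$ and
$S_{j-1}^{p'}=S_j^{p'}-\sigma_j^{p'}$, there is $c<1$ with
$\Lambda_{j-1}\le c\Lambda_j$ and $S_{j-1}\le cS_j$. Using $H_qf\le H_1f$ we get
$$
\|\chi_{D_i}(Hf+H_qf)\|_{p,w}\lesssim\sum_{j\le i}\frac{S_j}{S_i}x_j
+\sum_{j\ge i}\frac{\Lambda_i}{\Lambda_j}x_j\lesssim\sum_jc^{|i-j|}x_j,
$$
and Young's inequality applies.

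\emph{Weak type of $H$.} For $l\in\Z$ let
$$
E_l:=\{i:2^l<Y_i\le2^{l+1}\},\qquad
X_l:=\Big(\sum_{j\in E_{l-1}\cup E_l}x_j^p\Big)^{1/p}.
$$
Suppose that $E_l\ne\emptyset$ and let $i_l:=\min E_l$. The indices $j$ with
$Y_j\le2^{l-1}$ contribute at most $2^{l-1}$ to $Y_{i_l}$, and the other
$j\le i_l$ lie in $E_{l-1}\cup E_l$. Thus $2^{l-1}\le S_{i_l}X_l$. For $i\in E_l$,
\eqref{B1} gives
$$
w(D_i)^{1/p}\lesssim2^{-i\mu}\Lambda_i^*\lesssim2^{i(\lambda+1)}/S_{i_l}.
$$
Moreover, such a $D_i$ meets $\{Hf>\tau\}$ only if $2^{i(\lambda+1)}<2^{l+1}/\tau$.
Summing a geometric series in each $E_l$, we obtain
$$
w(\{Hf>\tau\})\lesssim\sum_{l:E_l\ne\emptyset}\Big(\frac{2^l}{\tau S_{i_l}}\Big)^p
\lesssim\tau^{-p}\sum_lX_l^p\le2\tau^{-p}\|f\|_{p,w}^p.
$$

\emph{Weak type of $H_q$.} If $p\le q$ we put $s=\infty$. In that case \eqref{B2},
with a supremum in $j$, follows from \eqref{B1}, because
$\Lambda_i^*\le\Lambda_j^*$ for $i\le j$. So \eqref{B2} is always available.

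Define $E_l$ and $X_l$ with $Z_i$ in place of $Y_i$. The sequence $Z_i$ is
nonincreasing and eventually zero, so we may put $i_l:=\max E_l$ when
$E_l\ne\emptyset$. The indices $j$ with $Z_j\le2^{l-1}$ contribute at most
$2^{l-1}$ to $Z_{i_l}$. H\"older's inequality and \eqref{B2} then give
$$
2^{l-1}\le\big\|(2^{-j\nu}\sigma_j)_{j\ge i_l}\big\|_{\ell^s}X_l
\lesssim X_l/\Lambda_{i_l}^*.
$$
Consequently
$$
w(\{H_qf>\tau\})\le\sum_{l:E_l\ne\emptyset}w(\{n\in Q_{i_l}:2^{l+1}e_\mu(n)>\tau\})
\le\sum_{l:E_l\ne\emptyset}\Big(\frac{2^{l+1}\Lambda_{i_l}^*}\tau\Big)^p
\lesssim\frac{\|f\|_{p,w}^p}{\tau^p}.
$$
This finishes the proof.
\end{proof}

\section{Kernel estimates for functions of an admissible operator}\label{S3}

Multiplying $L$ by a positive constant changes neither $T_*$ nor $g_T^k$. We may
therefore assume $\|L\|\le4$, which already holds in the Jacobi case. Then
$L=2-2\cos\Theta$, where $\Theta:=2\arcsin(\sqrt L/2)$ has its spectrum in
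$[0,\pi]$. Put
$$
v_n:=\chi_{\{n\}}/h(n),\qquad K_G(n,m):=\langle G(\Theta)v_m,v_n\rangle.
$$
The matrix of $G(\Theta)$ is thus $h(n)K_G(n,m)h(m)$. Let $\rho_n$ and $\rho_n'$ be
the spectral measures of $\Theta$ for the vectors $v_n$ and $v_{n+1}-v_n$.

We set $V(n,r):=r(n+1+r)^{2\lambda}$ and $b:=\min\{1,1+2\lambda\}>0$. For
$0<r\le R$,
\begin{equation}\label{V}
\Big(\frac Rr\Big)^b\le\frac{V(n,R)}{V(n,r)}\le\Big(\frac Rr\Big)^{1+2|\lambda|},
\qquad\frac{V(n,r)}{V(m,r)}\le\Big(1+\frac{|n-m|}r\Big)^{2|\lambda|}.
\end{equation}
Also, $V(n,d)\approx d(n+m+1)^{2\lambda}$, and $\sum_Ih^2\approx V(n,|I|)$ for every
interval $I$ containing $n$.

\begin{lema}\label{L31}
For all $n\in\N$ and $r>0$,
$$
\rho_n([0,1/r])+r^2\rho_n'([0,1/r])\lesssim1/V(n,r).
$$
\end{lema}

\begin{proof}
For bounded $r$ this follows from $\|v_n\|_2^2\approx(n+1)^{-2\lambda}$, so let $r$
be large. Let $X$ be the set of real sequences in the unit ball of the range of
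$\chi_{[0,1/r]}(\Theta)$. Writing $u=f/h$, we have
$$
\rho_n([0,1/r])^{1/2}=\sup_{f\in X}|u(n)|,\qquad
\rho_n'([0,1/r])^{1/2}=\sup_{f\in X}|u(n+1)-u(n)|.
$$
The number $A:=\sup_n[V(n,r)\rho_n([0,1/r])]^{1/2}$ is finite for each $r$.

Fix $f\in X$, $n\in\N$ and an integer $1\le l\le r$, and put
$Y:=Ar^{-2}V(n,r)^{-1/2}$. We claim that
\begin{equation}\label{claim}
|u(n)|+l|u(n+1)-u(n)|\lesssim V(n,l)^{-1/2}+l^2Y.
\end{equation}
Let $J(m):=a_mh(m)h(m+1)(u(m+1)-u(m))$ and $J(-1):=0$. From $\Delta h=0$ we get
$J(m)-J(m-1)=h(m)\Delta f(m)$. Since $r^2\Delta f\in X$, the definition of $A$ and
\eqref{V} give
\begin{equation}\label{flux}
|J(m)-J(m-1)|\lesssim h(m)^2Y,\qquad|m-n|\le3l.
\end{equation}

Suppose first that $n<l$. Summing \eqref{flux} from $0$, we find
$|J(m)|\lesssim(m+1)^{2\lambda+1}Y$ for $m<2l$. Hence $|u(m+1)-u(m)|\lesssim lY$ for
these $m$. As $\sum u^2h^2\le1$, some $x\in[l,2l)$ has
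$|u(x)|\lesssim V(n,l)^{-1/2}$. This proves \eqref{claim}.

Suppose now that $n\ge l$, so that $h\approx h(n)$ on $[n,n+3l]$. There are
$x\in[n,n+l)$ and $y\in[n+2l,n+3l)$ with $|u(x)|+|u(y)|\lesssim V(n,l)^{-1/2}$. By
\eqref{flux}, $J(m)=J(n)+O(lh(n)^2Y)$ on $[n,n+3l)$. Inserting this in
$$
u(y)-u(x)=\sum_{x\le m<y}\frac{J(m)}{a_mh(m)h(m+1)}
$$
gives $l|J(n)|/h(n)^2\lesssim V(n,l)^{-1/2}+l^2Y$. The same bound then holds for
$l|u(m+1)-u(m)|$, $n\le m<n+3l$. With the bound on $u(x)$, this proves
\eqref{claim} again.

Taking suprema over $f$ and $n$ in \eqref{claim}, we get
$$
A\le C(r/l)^{1/2+|\lambda|}+C(l/r)^2A.
$$
Fix $c\in(0,1)$ with $Cc^2\le1/2$, and for $r\ge1/c$ take $l=\lfloor cr\rfloor$.
Then $A\lesssim1$, and \eqref{claim} also gives the estimate for $\rho_n'$.
\end{proof}

Letting $r\to\infty$ we see that $\ker L=\{0\}$. From now on $N$ denotes an integer
greater than $3+2|\lambda|$. Lemma \ref{L31} at the scales $2^{-j}r$, $j\in\N$, and
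\eqref{V} give
\begin{equation}\label{int}
\int(1+r\theta)^{-N}\,(d\rho_n+r^2d\rho_n')\lesssim1/V(n,r).
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{V}, if
$|F(\theta)|\le(1+r\theta)^{-N}$ on $[0,\pi]$, then
\begin{equation}\label{CS}
|K_F(n,m)|+r|\nabla K_F(n,m)|\lesssim
\frac1{V(n,r)}\Big(1+\frac{|n-m|}r\Big)^{|\lambda|}.
\end{equation}

For $r\ge1$, an \emph{$r$-bump} is a smooth, even, $2\pi$-periodic function $G$
which vanishes for $4/r\le\theta\le\pi$ and satisfies $|G^{(j)}|\le C_jr^j$,
$j\in\N$. Constants below may depend on the $C_j$. We write
$\omega(x):=\min\{x,1/x\}$ and note that $\omega(x)\omega(y)\le\omega(xy)$.

\begin{lema}\label{L32}
If $G$ is an $r$-bump, then
\begin{equation}\label{bump}
|K_G(n,m)|+d|\nabla K_G(n,m)|\lesssim\frac{\omega(r/d)^b}{V(n,d)}.
\end{equation}
\end{lema}

\begin{proof}
If $|n-m|\lesssim r$, this follows from \eqref{CS} and \eqref{V}. So let
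$R:=|n-m|/2\ge2r$. Take an even Schwartz function $\zeta$ whose Fourier transform
is supported in $(-1,1)$ and equals $1$ near $0$. Then
$G^\sharp:=G*(R\zeta(R\,\cdot))$ is an even trigonometric polynomial of degree less
than $R$, and for every $N$
\begin{equation}\label{approx}
|G(\theta)-G^\sharp(\theta)|\lesssim(r/R)^N(1+r\theta)^{-N},\qquad0\le\theta\le\pi.
\end{equation}
For $\theta\le8/r$ this comes from Taylor's formula and the vanishing moments of
$\zeta$. A point $\theta\in(8/r,\pi]$ is at distance at least $\theta/2$ from the
support of $G$, so there $|G^\sharp(\theta)|\lesssim(R\theta)^{-N}$.

Now $G^\sharp(\Theta)$ is a polynomial of degree less than $|n-m|-1$ in the
tridiagonal matrix $L$. Hence $K_{G^\sharp}$ vanishes at $(n,m)$, $(n+1,m)$ and
$(n,m+1)$. We apply \eqref{CS} to $G-G^\sharp$ and use \eqref{V}. The left side of
\eqref{bump} is then at most $C(r/d)^{N-2-3|\lambda|}/V(n,d)$, and it suffices to
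take $N$ large.
\end{proof}

Fix a smooth even $\phi$, equal to $1$ on $[-1,1]$ and vanishing outside $(-2,2)$.
For $r\ge1$ let $\phi_r$ be the $2\pi$-periodization of $\phi(r\,\cdot)$, which is
an $r$-bump. The functions
$$
\psi_0:=1-\phi_1,\qquad\psi_l:=\phi_{2^{l-1}}-\phi_{2^l},\quad l\ge1,
$$
add up to $1$ on $(0,\pi]$. Each $\psi_l$ is a $2^l$-bump, and
$\theta\approx2^{-l}$ on its support in $(0,\pi]$.

For $k\ge0$ let $\Phi(x):=x^{2k}e^{-x^2}$ and $t=r^2$ in the heat case, and
$\Phi(x):=x^ke^{-x}$ and $t=r$ in the Poisson case. Up to sign,
$$
t^k\partial_t^kT_t=\Phi(r\sqrt L)=G_r(\Theta),\qquad
G_r(\theta):=\Phi(2r|\sin(\theta/2)|).
$$
We put $\bar r:=r$ if $k>0$, and $\bar r:=\max\{r,1\}$ if $k=0$.

\begin{lema}\label{L33}
For each $k\ge0$ there is $\varepsilon>0$ such that
$$
|K_{G_r}(n,m)|+d|\nabla K_{G_r}(n,m)|\lesssim
\frac{\omega(\bar r/d)^\varepsilon}{V(n,d)},\qquad r>0,\quad n,m\in\N.
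$$
\end{lema}

\begin{proof}
If $k>0$ let $F:=G_r$ and $\kappa:=k$. If $k=0$ let $F:=G_r-\phi_{\bar r}$ and
$\kappa:=1$; the term $\phi_{\bar r}$ is covered by Lemma \ref{L32}. In both cases
the chain rule gives
$$
|\theta^jF^{(j)}(\theta)|\le C_j\,\omega(\bar r\theta)^\kappa,
\qquad0<\theta\le\pi,\quad j\in\N.
$$
So $F\psi_l$ is $\omega(\bar r2^{-l})^\kappa$ times a $2^l$-bump. We apply Lemma
\ref{L32} to each piece. With $\varepsilon:=\min\{\kappa,b\}/2$,
$$
\sum_l\omega(\bar r2^{-l})^\kappa\omega(2^l/d)^b
\le\omega(\bar r/d)^\varepsilon\sum_l\omega(2^l/d)^{b/2}
\lesssim\omega(\bar r/d)^\varepsilon,
$$
and the lemma follows.
\end{proof}

For $k>0$ the kernel $K_{G_r}$ changes sign. The necessity of our conditions rests
on the following lower bound near the diagonal.

\begin{lema}\label{L34}
For each $k\ge0$ there is $B\ge1$ such that, for every finite interval $I\subset\N$,
$$
K_{G_r}(n,m)\gtrsim\Big(\sum_Ie_{2\lambda}\Big)^{-1},
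\qquad n,m\in I,\quad B|I|\le r\le2B|I|.
$$
\end{lema}

\begin{proof}
Let $r\ge1$, $l:=\lceil r\rceil$ and
$F(\theta):=[\sin(l\theta/2)/(l\sin(\theta/2))]^{2N}$. Then $0\le F\le1$, and
$F(\theta)\lesssim(1+r\theta)^{-2N}$ on $[0,\pi]$. The operator $F(\Theta)$ is a
polynomial in $L$ of degree at most $Nr$, with constant term $F(0)=1$. Since $Lh=0$,
$$
1=\sum_{|m-n|\le Nr}(F(\Theta)v_n)(m)h(m)
\lesssim\Big(V(n,r)\int F^2d\rho_n\Big)^{1/2}.
$$
Let $A>1$. By Lemma \ref{L31} and \eqref{V}, the set $\{r\theta<1/A\}$ contributes
at most $CA^{-b}/V(n,r)$ to this integral. By \eqref{int}, the set $\{r\theta>A\}$
contributes at most $CA^{-N}/V(n,r)$. Fixing $A$ large, we obtain
$$
\rho_n(\{1/A\le r\theta\le A\})\gtrsim1/V(n,r).
$$
On this subset of $[0,\pi]$ we have $G_r\gtrsim1$, and $G_r\ge0$ everywhere. Hence
$K_{G_r}(n,n)\gtrsim1/V(n,r)$.

On the other hand $G_r(\theta)\lesssim(1+r\theta)^{-N}$, so \eqref{CS} gives
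$|\nabla K_{G_r}(n,m)|\lesssim1/(rV(n,r))$ for $|n-m|\le r$. For a large constant
$B$ it follows that $K_{G_r}(n,m)\gtrsim1/V(n,r)$ whenever $|n-m|\le r/B$. Finally,
$V(n,r)\approx\sum_Ie_{2\lambda}$ if $n\in I$ and $r\approx|I|$.
\end{proof}

\section{Proof of Theorem \ref{Th1} for maximal operators}\label{S4}

In this section $k=0$ and $\mu=\lambda$.

\subsection{Sufficiency}
The semigroup $u\mapsto h^{-1}W_t(hu)$ is selfadjoint on $\ell^2(\N,h^2)$. Its
generator sends $u$ to
$$
\frac{a_nh(n+1)}{h(n)}\big(u(n+1)-u(n)\big)
+\frac{a_{n-1}h(n-1)}{h(n)}\big(u(n-1)-u(n)\big).
$$
This is the generator of a birth and death process with bounded rates, so the
semigroup is Markovian. By Stein's maximal theorem \cite[p.~73]{St}, the maximal
operator of a symmetric Markov semigroup is bounded on $L^2$. Thus $W_*$ is bounded
on $\ell^2(\N)$. So is $P_*$, because $P_*f\le W_*f$ by subordination.

Let $\B$ be the space of bounded continuous functions of $r>0$, and let
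\begin{equation}\label{U}
Uf(n)(r):=e_\lambda(n)\sum_mK_{G_r}(n,m)e_\lambda(m)f(m).
\end{equation}
This is $G_r(\Theta)$ multiplied on both sides by $e_\lambda/h\approx1$. Hence $U$
and $T_*$ satisfy the same weighted inequalities. Lemma \ref{L33} gives hypothesis
(a) of Theorem \ref{Th21}. If $n\in D_i$ and $f$ vanishes on $Q_{i+1}$, it also gives
\begin{equation}\label{tail}
|Uf(n)(r)|\lesssim e_\lambda(n)\sum_{j\ge i+2}
\omega(\bar r2^{-j})^\varepsilon\,2^{-j\nu}y_j.
\end{equation}
Since $\sum_j\omega(\bar r2^{-j})^\varepsilon\lesssim1$, hypothesis (b) holds with
$q=\infty$, and Theorem \ref{Th21} applies.

\subsection{Necessity}\label{nec}
If $f\ge0$ is supported in an interval $I$, Lemma \ref{L34} gives
\begin{equation}\label{low}
T_*f(n)\gtrsim e_\lambda(n)\,\frac{\sum_Ie_\lambda f}{\sum_Ie_{2\lambda}},
\qquad n\in I.
\end{equation}
Choose $f$ extremal in the definition of $\sigma_\lambda(I)$. Then the strong type
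implies \eqref{A} and the weak type implies \eqref{B1}.

By \eqref{low} we also have $T_*\chi_{\{m\}}(n)\gtrsim1/d$ for $n,m\in D_j$. The
strong type $(1,1)$ would therefore imply
$$
\sum_{n\in D_j}\frac{w(n)}{1+|n-m|}\lesssim w(m),\qquad m\in D_j.
$$
Summing over $m\in D_j$ we would get $j\,w(D_j)\lesssim w(D_j)$ for all $j$, which
is impossible.

\section{Proof of Theorem \ref{Th1} for Littlewood--Paley functions}\label{S5}

Now $k>0$ and $\B=L^2((0,\infty),dr/r)$. The operator $U$ defined by \eqref{U}
satisfies the same weighted inequalities as $g_T^k$.

\subsection{Sufficiency}
By the spectral theorem and $\ker L=\{0\}$,
\begin{equation}\label{pol}
\int_0^\infty\langle\Phi(r\sqrt L)f,\Phi(r\sqrt L)\tilde f\rangle\frac{dr}r
=\langle f,\tilde f\rangle\int_0^\infty\Phi(x)^2\frac{dx}x,
\qquad f,\tilde f\in\ell^2(\N).
\end{equation}
So $U$ is bounded from $\ell^2(\N)$ into $\ell^2_\B(\N)$. Here $\bar r=r$, and the
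$\B$-norm of $\omega(r/d)^\varepsilon$ is a finite constant independent of $d$. Thus
Lemma \ref{L33} gives (a) and \eqref{tail}. For $f$ and $n$ as in \eqref{tail}, the
Cauchy--Schwarz inequality gives
$$
|Uf(n)(r)|^2\lesssim e_\lambda(n)^2\sum_{j\ge i+2}
\omega(r2^{-j})^\varepsilon(2^{-j\nu}y_j)^2.
$$
Integrating against $dr/r$ we obtain (b) with $q=2$, and Theorem \ref{Th21} applies.

\subsection{Necessity}
The range of $r$ in Lemma \ref{L34} has measure $\log2$ for $dr/r$. Hence
\eqref{low} holds for $g_T^k$, and so do all the conclusions of Section \ref{nec}.
It remains to deduce \eqref{B2} from the weak type $(p,p)$ when $p>2$.

Fix $i$ and numbers $x_j\ge0$, $j\ge i$, finitely many of them nonzero. Choose
$f_j\ge0$ supported in $D_j$, with $\|f_j\|_{p,w}=x_j$ and
$\sum e_\lambda f_j=\sigma_jx_j$. Let $f:=\sum_j\pm f_j$, with independent random
signs. For $n\in Q_i$, $j\ge i$ and $B|Q_j|\le r\le2B|Q_j|$, Jensen's inequality
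and Lemma \ref{L34} with $I=Q_j$ give
$$
\mathbb E|G_r(\Theta)f(n)|\ge|G_r(\Theta)f_j(n)|
\gtrsim e_\lambda(n)2^{-j\nu}\sigma_jx_j.
$$
These ranges of $r$ are disjoint, because $|Q_{j+1}|>2|Q_j|$. By Minkowski's
inequality,
$$
\mathbb E\,g_T^k(f)(n)\gtrsim e_\lambda(n)
\big\|(2^{-j\nu}\sigma_jx_j)_{j\ge i}\big\|_{\ell^2},\qquad n\in Q_i.
$$
For $p>1$ the quasinorm $\|\cdot\|_{p,\infty,w}$ is equivalent to a norm, so we may
average the weak type inequality over the signs. This yields
$$
\Lambda_i^*\big\|(2^{-j\nu}\sigma_jx_j)_{j\ge i}\big\|_{\ell^2}
\lesssim\|(x_j)\|_{\ell^p}.
$$
The converse of H\"older's inequality gives \eqref{B2} with $1/s=1/2-1/p$. Theorem
\ref{Th1} is proved.

\begin{remark}\label{ext}
Under \eqref{B1} the sequence $2^{-j\nu}\sigma_j$ is bounded. By Lemma \ref{L33},
the series $\sum_mK_{G_r}(n,m)h(m)f(m)$ then converges absolutely for every
$f\in\ell^p(\N,w)$ and $k\ge0$, locally uniformly in $r$. So $T_*$ and $g_T^k$ are
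defined on all of $\ell^p(\N,w)$, and the inequalities in Theorem \ref{Th1} extend
to that space by Fatou's lemma.
\end{remark}

\section{Proof of Corollary \ref{Cor1} and Proposition \ref{Prop1}}\label{S6}

\begin{proof}[Proof of Corollary \ref{Cor1}]
If $\lambda\ge0$, then $|I|\max_Ie_{2\lambda}\lesssim\sum_Ie_{2\lambda}$. Hence
$w\in A_p(\N)$ implies \eqref{A}, and therefore \eqref{B1}. This proves (i).

The weight $w=e_\delta$ is in $A_{p,\rm loc}$. With $a:=\lambda+(\delta+1)/p$ we have
$$
\|e_\lambda\chi_{D_j}\|_{p,w}\approx\|e_\lambda\chi_{D_j}\|_{p,\infty,w}\approx2^{ja},
\qquad\sigma_j\approx2^{j(\nu-a)}.
$$
By Lemma \ref{L21}, \eqref{A} means that $\Lambda_j\lesssim2^{ja}$ and
$S_j\lesssim\sigma_j$. Condition \eqref{B1} means the same with $\Lambda_j^*$ in
place of $\Lambda_j$.

The bound on $S_j$ holds exactly when $a<\nu$, or $a=\nu$ and $p=1$. The bound on
$\Lambda_j$ holds exactly when $a>0$. The bound on $\Lambda_j^*$ holds for $a>0$ and
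fails for $a<0$. For $a=0$ it says that
$e_\lambda\in\ell^{p,\infty}(\N,e_{-1-\lambda p})$, which is true exactly when
$\lambda\ne0$. Finally, $2^{-j\nu}\sigma_j\approx2^{-ja}$, so \eqref{B2} with
$s<\infty$ holds for $a>0$ and fails for $a=0$. As \eqref{range} is the condition
$0<a<\nu$, (ii) and (iii) follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop1}]
By Theorem \ref{Th1}, only the lower bound for $w\in\cA_p^\lambda$ remains to be
proved. By its symmetry, \eqref{A} implies $w':=w^{1-p'}\in\cA_{p'}^\lambda$. From
\eqref{pol} and Theorem \ref{Th1},
$$
|\langle f,\tilde f\rangle|\lesssim\sum_ng_T^k(f)(n)\,g_T^k(\tilde f)(n)
\lesssim\|g_T^k(f)\|_{p,w}\|\tilde f\|_{p',w'}.
$$
The lower bound follows by duality.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{S7}

Let $h_\alpha$ and $h_\gamma$ be the solutions in \eqref{adm} for
$\Delta^{\alpha,\beta}$ and $\Delta^{\gamma,\beta}$. Under the unitary map
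$f\mapsto\sum f(n)u_n^{\alpha,\beta}$, the operator $\Theta$ becomes multiplication
by $\theta$, and $v_n$ becomes $v_n^\alpha:=u_n^{\alpha,\beta}/h_\alpha(n)$. The
same holds for $\gamma$. In this section we put
$$
K_G(n,m):=\int_0^\pi G\,v_n^\gamma v_m^\alpha\,d\theta,\qquad
V(n,r):=r(n+1+r)^{\lambda+\mu},
$$
and also $b:=\min\{1,\nu\}$ and $z:=(\gamma-\alpha)/2$. Then \eqref{V} holds with
$\lambda+\mu$ in place of $2\lambda$. Estimate \eqref{CS} still holds, by
\eqref{int} for the two operators and the Cauchy--Schwarz inequality. The matrix of
$\cT:=\cT_{\alpha,\gamma}^\beta$ is
$$
\cT(n,m)=h_\gamma(n)K(n,m)h_\alpha(m),\qquad K:=\sum_{l\ge0}K_{\psi_l}.
$$

\subsection{Sufficiency}
We claim that \eqref{bump} holds for $G=\psi_l$ and $r=2^l$. Fix an integer
$M\ge|z|$. By \eqref{CS} we may assume that $R:=|n-m|/2\ge(M+2)r$. Put $\tau:=M+z$
if $n>m$, and $\tau:=M-z$ if $n<m$.

In the variable $x=\cos\theta$, the measure $v_n^\gamma v_m^\alpha\,d\theta$ is a
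multiple of
$$
P_n^{(\gamma,\beta)}(x)P_m^{(\alpha,\beta)}(x)(1-x)^{(\alpha+\gamma)/2}(1+x)^\beta\,dx.
$$
After multiplication by $(1-x)^\tau$, the weight here becomes $(1-x)^M$ times the
orthogonality weight of the polynomial of higher degree. So, if $P$ is an even
trigonometric polynomial of degree less than $R$, the kernel
$K_{(1-\cos\theta)^\tau P}$ vanishes at $(n,m)$, $(n+1,m)$ and $(n,m+1)$.

The function $\widetilde G:=[r^2(1-\cos\theta)]^{-\tau}\psi_l$ is an $r$-bump. At
these three points $K_{\psi_l}=K_F$, where
$$
F:=[r^2(1-\cos\theta)]^\tau(\widetilde G-\widetilde G^\sharp).
$$
By \eqref{approx}, $|F(\theta)|\lesssim(r/R)^N(1+r\theta)^{2\tau-N}$ for every $N$.
The claim now follows from \eqref{CS} as in Lemma \ref{L32}.

Summing over $l$, we see that $K$ satisfies (a) in Theorem \ref{Th21}. Since
$h_\alpha\approx e_\lambda$ and $h_\gamma\approx e_\mu$, that theorem with $q=1$
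gives the sufficiency.

\subsection{Necessity}
Assume that $z\notin\Z$ and that $\cT$ is of weak type $(p,p)$.

\emph{Step 1: the kernel near the diagonal.} By \cite[Theorem 8.21.13]{Sz},
$$
u_n^{\alpha,\beta}(\theta)=\sqrt{\frac2\pi}
\cos\Big(\Big(n+\frac{\alpha+\beta+1}2\Big)\theta-\frac{\lambda\pi}2\Big)
+O\Big(\frac1{n\theta}\Big),\qquad\frac1n\le\theta\le\frac\pi2.
$$
Let $B$ be a large power of $2$, let $A$ be an integer much larger than $B$, and
suppose that $A\le|n-m|\le n/A$. Let $R$ be the power of $2$ with $R\le d<2R$, and put
$$
G:=\phi_{R/B}-\phi_{BR}=\sum_{R/B<2^l\le BR}\psi_l,\qquad\xi:=n-m+z.
$$
By \eqref{bump}, the remaining $\psi_l$ contribute $O(B^{-b}/d)$ to $\cT(n,m)$.

On the support of $G$ we have $1/(BR)\le\theta\le2B/R$, and there we use the
asymptotic formula. Its error terms contribute $O(B^2/n)$. In the product of the two
cosines, the term of frequency about $n+m$ contributes $O(1/n)$, by an integration
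by parts. Thus
$$
\pi\cT(n,m)=\int_0^\pi G(\theta)\cos(\xi\theta-\pi z)\,d\theta
+O\Big(\frac{B^{-b}}d+\frac{B^2}n\Big).
$$
The integral equals
$\xi^{-1}\int_0^\pi(\phi_{BR}'-\phi_{R/B}')\sin(\xi\theta-\pi z)\,d\theta$. On
$(0,\pi)$ the function $\phi_{BR}'$ has integral $-1$ and is supported where
$|\xi|\theta\lesssim1/B$. It therefore contributes $\xi^{-1}(\sin\pi z+O(1/B))$.
After one more integration by parts, $\phi_{R/B}'$ contributes $O(R/(B\xi^2))$.
Altogether,
$$
\pi\xi\,\cT(n,m)=\sin\pi z+O(B^{-b}+B^2/A).
$$
Choosing first $B$ and then $A$ large, we obtain
\begin{equation}\label{near}
\frac{(n-m)\cT(n,m)}{\sin\pi z}\approx1,\qquad A\le|n-m|\le n/A.
\end{equation}

\emph{Step 2: $w\in A_{p,\rm loc}$.} Call $I=[x,x+l)$ short if $A(A+2)l\le x$, and
for such $I$ let $I':=I+(A+1)l$. By \eqref{near}, the matrix of $\cT$ has constant
sign and size about $1/l$ on each of $I'\times I$ and $I\times I'$. The weak type
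gives
$$
w(I')^{1/p}\sigma_0(I)\lesssim l,\qquad w(I)^{1/p}\sigma_0(I')\lesssim l.
$$
Multiplying these and using \eqref{holder} for $I'$, we get \eqref{loc} for short
intervals.

With finitely many exceptions, a local interval is the union of a bounded number of
short intervals of equal length, in which consecutive ones share at least a third of
their points. By \eqref{doub}, $w$ takes comparable values on all of them, and so
does $\sigma_0$. Hence \eqref{loc} holds for all local intervals. In particular,
\begin{equation}\label{adj}
w(D_j)\approx w(D_{j+1}),\qquad\sigma_j\approx\sigma_{j+1}.
\end{equation}

\emph{Step 3: the kernel far from the diagonal.} Rodrigues' formula
\cite[(4.3.1)]{Sz} and $n$ integrations by parts give
$$
\int_{-1}^1P_n^{(\gamma,\beta)}(x)(1-x)^{\gamma-z}(1+x)^\beta dx
=\frac{(z)_n}{2^nn!}\int_{-1}^1(1-x)^{\gamma-z}(1+x)^{n+\beta}dx,
$$
where $(z)_n=z(z+1)\cdots(z+n-1)$. The boundary terms vanish because $\gamma-z>-1$.
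Dividing by $P_n^{(\gamma,\beta)}(1)=(\gamma+1)_n/n!$, we find
$$
K(n,0)=c\,\frac{(z)_n\,\Gamma(n+\beta+1)}{(\gamma+1)_n\,\Gamma(n+\beta+\gamma-z+2)}
\sim c'n^{-\nu},\qquad n\to\infty,
$$
and $c'\ne0$ because $z\notin\Z$. By (a), $|K(n,m)-K(n,0)|\lesssim m(n+1)^{-\nu-1}$
for $m\le n/2$. The same argument applies with $(\alpha,m)$ and $(\gamma,n)$
interchanged. So there are $j_0\in\N$ and two fixed signs such that
\begin{equation}\label{far}
\pm K(n,m)\gtrsim2^{-j\nu},\qquad\pm K(m,n)\gtrsim2^{-j\nu},
\qquad n\in D_j,\quad m\in Q_{j-j_0}.
\end{equation}

\emph{Step 4: conclusion.} Take $f\ge0$ supported in $Q_i$ and evaluate $\cT f$ on
$D_{i+j_0}$. The first estimate in \eqref{far} gives
$2^{i\mu}w(D_{i+j_0})^{1/p}S_i\lesssim2^{i\nu}$. By \eqref{adj} and \eqref{holder},
this implies $S_i\lesssim\sigma_i$.

Next take $f=\sum_{j\ge i+j_0}f_j$, with $f_j$ as in Section \ref{S5}. By the second
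estimate in \eqref{far}, $|\cT f|\gtrsim e_\mu\sum_j2^{-j\nu}\sigma_jx_j$ on $Q_i$.
The weak type, duality and \eqref{adj} yield
$$
\Lambda_i^*\big\|(2^{-j\nu}\sigma_j)_{j\ge i}\big\|_{\ell^{p'}}\lesssim1.
$$
For $p>1$ this is \eqref{B2} with $q=1$. For every $p$ it gives
$\Lambda_i^*S_i\lesssim\Lambda_i^*\sigma_i\lesssim2^{i\nu}$, so \eqref{B1} holds by
Lemma \ref{L21}. If $\cT$ is of strong type, the same argument applies with
$\Lambda_i$ in place of $\Lambda_i^*$ and gives \eqref{A}. Theorem \ref{Th2} is
proved.

\end{document}
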